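\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\av}{\mathrm{Av}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\past}{\mathrm{past}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\es}{\varnothing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the toppling probability bounds\\ for low-dimensional sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add a grain at the origin to a stationary Abelian sandpile on $\Z^d$. For $d=2,3,4$, Bhupatiraju, Hanson and J\'arai bounded from below the probability that a given vertex topples. We give a short proof of their theorem, starting from the same avoidance estimates for loop-erased walk. Avalanches are compared with spanning trees without using waves, and the random walk argument needs one separation condition at one scale. In $d=2$, the infinite volume limit is handled by a direct proof that an infinite avalanche would topple every vertex.
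\end{abstract}

\section{Introduction}
\label{sec:intro}

Avalanches in the Abelian sandpile model are expected to obey power laws; see the survey \cite{J18}. This paper concerns the probability that an avalanche reaches a prescribed distant vertex.

A \textbf{sandpile} $\eta$ assigns a number of grains to each vertex of a subset of $\Z^d$. A vertex holding at least $2d$ grains may \textbf{topple}, passing one grain to each neighbour, and grains that leave the subset disappear. Let $\nu_L$ be the stationary law of the chain on $V(L)=[-L,L]^d\cap\Z^d$ that adds a grain at a uniform vertex and then performs all possible topplings. By \cite{AJ04}, $\nu_L$ has a weak limit $\nu$ as $L\to\infty$. The \textbf{avalanche cluster} $\av$ consists of the vertices that can be made to topple once a grain is added at the origin $o$.

We reprove the following result of Bhupatiraju, Hanson and J\'arai \cite[Theorem 1.1]{BHJ}.

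\begin{thm}
\label{thm:main}
\ \\
(i) If $d=2$, then $\nu(z\in\av)\ge |z|^{-3/4+o(1)}$ as $|z|\to\infty$.\\
(ii) If $d=3$, there are $\zeta<1/2$ and $c>0$ with $\nu(z\in\av)\ge c\,|z|^{-2\zeta-1}$ for all $z\ne o$.\\
(iii) If $d=4$, there is $c>0$ with $\nu(z\in\av)\ge c\,|z|^{-2}(\log|z|)^{-1/3}$ whenever $|z|>1$.
\end{thm}

Let $\Es(n)$ be the probability that a simple random walk and an independent loop-erased walk avoid each other up to distance $n$. Part (ii) holds for every $\zeta$ such that $\Es(n)\ge cn^{-2\zeta}$. By \cite{LS19}, one may therefore take $2\zeta$ to be the exact avoidance exponent. All three parts follow from one bound in terms of $\Es$, Theorem \ref{thm:general} below, which is also the infinite volume bound of \cite[Theorem 3.1]{BHJ}.

Like the proof in \cite{BHJ}, ours goes from sandpiles to spanning trees, estimates a random walk event, and lets $L\to\infty$. The three steps change as follows.

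\begin{enumerate}
\item \emph{Spanning trees.} The comparison in \cite{BHJ} uses a bijection between waves and two-component forests, together with a description of the last wave. We add $2d$ grains at $o$ and exhibit a forbidden set (Lemma \ref{lem:compare}).

\item \emph{Random walks.} In \cite{BHJ}, a separation lemma is proved at all scales by an iteration modelled on \cite{K87}, and the walks are then steered apart. Each walk must miss the tip of the other, which calls for a hitting estimate for a conditioned walk. We keep the idea of steering, but only ask the \emph{simple} walk to miss the other tip. We ask this at a single scale, chosen by maximization, so there is no iteration. The steering takes one harmonic polynomial and two Harnack chains.

\item \emph{The limit in $d=2$.} In \cite[Section 5]{BHJ}, this rests on tightness and convergence of the last $k$ waves for every $k$, and on a rate of convergence of $\nu_L$ from \cite{GJ14}. One could now quote instead the theorem of Bou-Rabee \cite{BR26} that planar avalanches are finite, which is proved by a multiscale second moment argument. We use neither. It suffices to know that an infinite avalanche cannot miss a vertex, and Section \ref{sec:2d} proves this in about a page.
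\end{enumerate}

Our inputs on loop-erased walk exponents are the lower bounds \eqref{e:Es-bounds}, and for $d\ge3$ we use the finiteness of avalanches \cite{JR08}. These are inputs to \cite{BHJ} as well. We use no result of \cite{BHJ}, and we quote no separation lemma or one-point estimate for loop-erased walk.

The comparison with spanning trees from \cite{BHJ} was later used to study the radius and size of avalanches in $d\ge5$ \cite{H20} and $d=4$ \cite{HS23}. In $d=3$, Li, Liu and Shiraishi \cite{LLS26} give the order of the tree probability in Lemma \ref{lem:compare}, using \cite{LS19}. Section 2.4 of their preprint also states an identity for the first wave that would improve (ii) and (iii). We do not rely on it. As stated, it equates the probability that $z$ is in the first wave with the mean number of topplings at $z$, and these differ as soon as $z$ can topple twice.

\medbreak
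\textbf{Organization of the paper.} Section \ref{sec:def} collects standard facts. Section \ref{sec:toppling} proves Theorem \ref{thm:main}, apart from the planar case of Proposition \ref{prop:infinite}, which is the subject of Section \ref{sec:2d}.

\medbreak
\textbf{A note on constants.} The positive constants $c$ and $C$ depend only on $d$, while $c_\delta$ may also depend on $\delta$. Their values can differ between occurrences.

\section{Definitions and background}
\label{sec:def}

We write $\|\cdot\|$ for the $\ell^\infty$ norm and measure distances in it. Let $V_x(k)=\{v\in\Z^d:\|v-x\|\le k\}$ and $V(k)=V_o(k)$, and let $e_1,\dots,e_d$ be the unit coordinate vectors.

\subsection{Graphs and sandpiles}

Let $H$ be a finite loopless multigraph with a \textbf{sink} $s$, and let $N$ be the set of its other vertices. Write $\deg_F(x)$ for the number of edges from $x$ to a set $F$. A sandpile $\eta:N\to\{0,1,\dots\}$ is \textbf{stable} if each height is less than the degree of its vertex. An unstable vertex topples by sending one grain along each of its edges. A nonempty $F\subset N$ is \textbf{forbidden} for $\eta$ if $\eta(x)<\deg_F(x)$ for all $x\in F$.

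Let $\cR_H$ be the set of stable sandpiles with no forbidden set, and let $\tau(H)$ be the number of spanning trees of $H$. For connected $H$ we use the following facts \cite{D90,MD92,J18}.
\begin{itemize}
\item The stationary law $\nu_H$ is uniform on $\cR_H$, and $|\cR_H|=\tau(H)$.
\item The operator $a_x$, which adds a grain at $x$ and stabilizes, does not depend on the order of the topplings, and it permutes $\cR_H$.
\end{itemize}
For disconnected $H$ we have $|\cR_H|=\tau(H)=0$. The measure $\nu_L$ belongs to the \textbf{wired box}, obtained from $\Z^d$ by contracting $V(L)^c$ to a sink.

\subsection{Spanning trees and burning}

Let $\mu_H$ be the uniform law on spanning trees of $H$, written $\mu_L$ for the wired box. We use three classical facts, all found in \cite[Chapter 4]{LP}.
\begin{itemize}
\item \emph{Wilson's algorithm.} Start with $\{s\}$, and from each vertex in turn attach the loop-erasure of a random walk stopped on hitting the current tree. The result has law $\mu_H$.
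\item \emph{The Aldous--Broder algorithm.} The edges by which a random walk on $H$, started anywhere, first enters the other vertices form a tree with law $\mu_H$.
\item \emph{Kirchhoff's formula.} If $H'$ is $H$ with $o$ and $s$ identified, then $\tau(H')/\tau(H)$ is the effective resistance between $o$ and $s$ in $H$.
\end{itemize}

Fix $K\subset N$. In a spanning tree, $\past(K)$ is the set of vertices whose path to $s$ meets $K$. For $\eta\in\cR_H$, let $D_K(\eta)$ be the largest set $D$ with $K\subset D\subset N$ and
\begin{equation}
\label{e:unburnt}
\eta(x)<\deg_D(x)\qquad\text{for all }x\in D\setminus K.
\end{equation}
It can be found by \textbf{burning}: start from $N$, and keep deleting vertices outside $K$ whose height is at least their number of edges to the remaining set.

For $K\subset D\subset N$, form $H_D$ by deleting the edges between $D\setminus K$ and $D^c$, and then contracting $D^c$ to a sink. The next lemma is essentially contained in the burning constructions of \cite{JW14,GJ14}; see also \cite[Section 2.2]{BR26}. We prove it by counting.

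\begin{lem}
\label{lem:burning}
\ \\
(i) The law of $D_K$ under $\nu_H$ equals the law of $\past(K)$ under $\mu_H$.\\
(ii) Under $\nu_H(\,\cdot\mid D_K=D)$, the restriction $\eta|_D$ has law $\nu_{H_D}$.
\end{lem}

\begin{proof}
Let $H^D$ be the subgraph induced on $D^c$, with sink $s$, and put $\eta'=\eta-\deg_D$ on $N\setminus D$. We have $D_K(\eta)=D$ exactly when \eqref{e:unburnt} holds and
\begin{equation}
\label{e:maximal}
\text{no nonempty $F\subset N\setminus D$ has $\eta(x)<\deg_{D\cup F}(x)$ for all $x\in F$.}
\end{equation}
Stability on $D$ together with \eqref{e:unburnt} says that $\eta|_D$ is stable on $H_D$. Stability off $D$ together with \eqref{e:maximal} says that $\eta'\in\cR_{H^D}$, where singletons $F$ give $\eta'\ge0$. Under \eqref{e:maximal}, any forbidden set of $\eta$ lies in $D$, since otherwise its part outside $D$ would violate \eqref{e:maximal}. Thus $\eta\mapsto(\eta|_D,\eta')$ is a bijection from $\{\eta\in\cR_H:D_K(\eta)=D\}$ onto $\cR_{H_D}\times\cR_{H^D}$. This proves (ii).

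A spanning tree has $\past(K)=D$ exactly when it is the union of a spanning tree of $H^D$ and a spanning tree of $H_D$. So both probabilities in (i) equal $\tau(H_D)\tau(H^D)/\tau(H)$.
\end{proof}

\subsection{Random walk notation and estimates}

Let $S$ be simple random walk, started at $x$ under $\prob_x$ and at $o$ by default. Let $G_\Lambda(x,v)$ be its mean number of visits to $v$ before it leaves $\Lambda$. For any path, $\sigma_k$ denotes the first time that its norm equals $k$. Put $\kappa_L=1/\log L$ if $d=2$, and $\kappa_L=1$ if $d\ge3$. We need four standard estimates; see \cite[Chapters 3 and 6]{LL}.

\begin{itemize}
\item[(W1)] \emph{Harnack chains.} Let $f\ge0$ on $\Z^d$ be harmonic in $\Lambda$. If a polygonal line $\Gamma$ from $x$ to $x'$ stays at distance at least $10$ from $\Lambda^c$, then
\[ f(x)\ge c\,e^{-C I(\Gamma)}f(x'),\qquad\text{where}\quad I(\Gamma)=\int_\Gamma\frac{|dv|}{\dist(v,\Lambda^c)}. \]

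\item[(W2)] Let $x,y\in V(r)$ with $\|x-y\|\ge r/2$, and let $1/r\le\delta\le1/16$. The walk from $x$ hits $V_y(4\delta r)$ before leaving $V(2r)$ with probability at most $C/\log(1/\delta)$. Also, $G_{V_z(n/4)}(x,z)\ge cn^{2-d}$ whenever $\|x-z\|\le n/6$.

\item[(W3)] If $\|x\|=2k$ and $L$ is large in terms of $k$, then the probability that the walk from $x$ leaves $V(L)$ before hitting $V(k)$ lies between $c\kappa_L$ and $C\kappa_L$.

\item[(W4)] If $d=2$ and $\|x\|\ge C$, then with probability at least $c$ the walk from $x$ traces a circuit around $o$ before its norm leaves $(\|x\|/2,\,2\|x\|)$.
\end{itemize}

Let $\gamma^L$ be the loop-erasure of a walk from $o$ stopped on leaving $V(L)$. It has the \textbf{domain Markov property}: given an initial segment $\alpha$ ending at $y$, the rest is the loop-erasure of a walk from $y$ conditioned to leave $V(L)$ before returning to $\alpha$. For each $k$, the segment $\gamma^L[0,\sigma_k]$ converges in law to $\gamma[0,\sigma_k]$, where $\gamma$ is the infinite loop-erased walk. See \cite[Section 2]{M09} for both facts. With $S$ independent of $\gamma$, define the nonincreasing function
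\[ \Es(n)=\prob\big(S[0,\sigma_n]\cap\gamma(0,\sigma_n]=\es\big). \]
It is known that, for some $\zeta<1/2$,
\begin{equation}
\label{e:Es-bounds}
\Es(n)\ge
\begin{cases}
n^{-3/4+o(1)} & d=2,\\
c\,n^{-2\zeta} & d=3,\\
c\,(\log n)^{-1/3} & d=4.
\end{cases}
\end{equation}
The planar exponent goes back to Kenyon \cite{K00}, and the bound in this form is due to Masson \cite[Lemma 5.1 and Theorem 5.7]{M09}. The other two bounds are Lawler's. The probability that $S[0,t]$ avoids $\gamma(0,\infty)$ is at least $ct^{-\zeta_0}$ with $\zeta_0<1/2$ when $d=3$, even without erasing loops \cite{L96}. It is at least $c(\log t)^{-1/3}$ when $d=4$ \cite{L95}. To pass to \eqref{e:Es-bounds}, take $t=\lceil n^2\log^2n\rceil$ and $\zeta\in(\zeta_0,1/2)$, and use $\prob(\sigma_n>t)\le Ce^{-ct/n^2}$.

\section{Toppling probability bounds}
\label{sec:toppling}

In view of \eqref{e:Es-bounds}, Theorem \ref{thm:main} is a consequence of the following statement.

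\begin{thm}
\label{thm:general}
For $2\le d\le4$ and every $z\ne o$,
\[ \nu(z\in\av)\ge c\,\|z\|^{2-d}\,\Es(\|z\|). \]
\end{thm}

Throughout this section $n=\|z\|$. By symmetry we assume that $z_1=-n$.

\subsection{Reduction to random walks}

Write $\pi=\gamma^L\setminus\{o\}$.

\begin{lem}
\label{lem:compare}
For $z\in V(L)$,
\[ \nu_L(z\in\av)\ \ge\ \frac1{2d}\,\mu_L\big(z\in\past(\{o\})\big)\ \ge\ \frac1{(2d)^2}\,\E\,G_{V(L)\setminus\pi}(o,z). \]
\end{lem}

\begin{proof}
Take $\eta$ with law $\nu_L$, and add $2d$ grains at $o$, stabilizing after each one. Let $\eta'$ be the final sandpile, and let $B$ be the set of vertices that toppled. Then $o\in B$. Since $a_o$ preserves $\nu_L$, the law of $\eta'$ is $\nu_L$, and $\prob(z\in B)\le2d\,\nu_L(z\in\av)$.

Put $D=D_{\{o\}}(\eta')$ and $F=D\setminus B$. A vertex $x\in F$ never toppled, and it received a grain from each of its neighbours in $B$. Therefore
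\[ \eta(x)+\deg_B(x)\le\eta'(x)<\deg_D(x)\le\deg_F(x)+\deg_B(x). \]
As $\eta$ has no forbidden set, $F$ is empty. Hence $D\subset B$, and Lemma \ref{lem:burning}(i) gives the first inequality.

Now run Wilson's algorithm from $o$ and then from $z$, as in \cite[Section 3.1]{BHJ}. We have $z\in\past(\{o\})$ exactly when the second walk hits $o$ before leaving $\Lambda=V(L)\setminus\pi$. Given $\pi$, this has probability $G_\Lambda(o,z)/G_\Lambda(o,o)$. Finally, $G_\Lambda(o,o)\le2d$ because $\pi$ contains a neighbour of $o$.
\end{proof}

\subsection{Steering the two walks}

We first need to move a conditioned walk away from the set that it avoids. Estimates of this type appear in \cite[Proposition 3.5]{M09} and \cite{BK15,BJ19}. A quadratic barrier gives the version that we need.

\begin{lem}
\label{lem:barrier}
Let $y\in\alpha\subset\{x:x_1\le y_1\}$, and let $m\ge1$ be an integer. Stop a walk from $y$ at the first positive time $T$ at which it is in $\alpha$ or at distance $m$ from $y$. Set
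\[ p=\prob_y\big(S(T)\notin\alpha\big),\qquad p^+=\prob_y\big(S(T)_1>y_1+m/(4d)\big). \]
Then $p^+\ge p/(4d+1)$.
\end{lem}

\begin{proof}
Write $u=(x-y)/m$. The function $f(x)=d\,u_1(1+u_1)-|u|^2$ is discrete harmonic and vanishes at $y$. On $V_y(m)$ it is at most $2d$, and on $\alpha\cap V_y(m)$ it is at most $0$. It is at most $-1/2$ where $\|u\|=1$ and $u_1\le1/(4d)$. Optional stopping gives $0\le2d\,p^+-(p-p^+)/2$.
\end{proof}

Let $\delta\le1/16$ and $r\le n/4$ be powers of $2$, with $m=\delta r$ larger than a suitable constant. We run the simple walk slightly further than the loop-erased walk. Put
\[ \alpha=\gamma[0,\sigma_r],\qquad\beta=S[0,\sigma_{r+m}], \]
and call their endpoints $y$ and $w$. Then $w$ is automatically at distance at least $m$ from $\alpha$. Call the pair $(\alpha,\beta)$ \textbf{good} if
\[ \alpha\cap\beta=\{o\},\qquad\beta\cap V_y(4m)=\es,\qquad y_1=r. \]

\begin{lem}
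\label{lem:steer}
There is $\lambda\ge2$, depending only on $d$, with the following property. For all $L$ large in terms of $n$, and every fixed good pair $(\alpha,\beta)$,
\[ \E\Big[\mathbf 1_{\beta\cap\pi=\es}\;G_{V(L)\setminus\pi}(w,z)\,\Big|\,\gamma^L[0,\sigma_r]=\alpha\Big]\ \ge\ c_\delta\,(r/n)^{\lambda}\,n^{2-d}. \]
\end{lem}

\begin{proof}
We send the loop-erased walk to the right, through a tube $Q$, and the simple walk to the left. Define
\begin{align*}
Q&=\{x:\ x_1\ge r-2m,\ \ |x_i-y_i|\le2m\text{ for }i\ge2\},\\
U&=Q\cup\{x:x_1\ge2r\}\cup V(2n)^c,\qquad\qquad U'=\big(U\cup V(r)\big)^c.
\end{align*}
Since $U\cap V(r+m)\subset V_y(2m)$, the path $\beta$ misses $U$. Let $X$ be the walk from $y$ conditioned to leave $V(L)$ before returning to $\alpha$, so that its loop-erasure completes $\gamma^L$. If $X$ stays in $U$, then $\pi$ misses both $\beta$ and $U'$. It is therefore enough to prove that
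\begin{equation}
\label{e:two-bounds}
G_{U'}(w,z)\ge c_\delta\,(r/n)^C\,n^{2-d}\qquad\text{and}\qquad\prob(X\subset U)\ge c_\delta\,(r/n)^C.
\end{equation}

\emph{The simple walk.} Join $w$ to a point near $z$ by at most three segments.
\begin{itemize}
\item If $w_1=r+m$, then $|w_i-y_i|>4m$ for some $i\ge2$. In this case, first move parallel to $e_i$, away from $y_i$, until $|x_i|=r+m$.
\item Move in direction $-e_1$ until $x_1=-2r$.
\item Move straight towards $z$, and stop at the point $z'$ at distance $n/8$ from $z$, rounded to the lattice.
\end{itemize}
The first two segments have length at most $Cr$. Their points have norm at least $r+m$, and satisfy either $x_1<r-4m$ or $|x_i-y_i|>4m$ for some $i\ge2$. So they stay at distance at least $m$ from the complement of $U'\setminus\{z\}$. A point $v$ of the third segment has $-v_1=\|v\|\ge2r$, and is at distance at least $c\|v\|$ from that complement. Thus the route has $I(\Gamma)\le C/\delta+C\log(n/r)$.

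The function $G_{U'}(\cdot,z)$ is harmonic in $U'\setminus\{z\}$. Since $V_z(n/4)\subset U'$, its value at $z'$ is at least $cn^{2-d}$ by (W2). Now (W1) gives the first bound in \eqref{e:two-bounds}.

\emph{The conditioned walk.} For a simple walk from $x$, let $h(x)$ be the probability of leaving $V(L)$ without hitting $\alpha$. Let $\varphi(x)$ be the probability of leaving $V(L)$ while staying in $U\setminus V(r)$. Put
\[ h^*=\max_{V(2r)}h,\qquad\varphi_*=\min\{\varphi(x):\ \|x-y\|=m,\ x_1>r+m/(4d)\}. \]
Lemma \ref{lem:barrier} and the strong Markov property at $T$ give
\begin{equation}
\label{e:ratio}
\prob(X\subset U)\ge\frac{p^+\varphi_*}{p\,h^*}\ge c\,\frac{\varphi_*}{h^*}.
\end{equation}

From a point $x$ in the definition of $\varphi_*$, move in direction $e_1$ until the first coordinate is $4n$. A point $v$ of this segment is at distance at least $m/(4d)$ from the complement of $(U\setminus V(r))\cap V(L)$, and at distance at least $v_1/2$ once $v_1\ge4r$. So again $I(\Gamma)\le C/\delta+C\log(n/r)$. At the far end $\varphi\ge c\kappa_L$ by (W3). Hence (W1) gives $\varphi_*\ge c_\delta(r/n)^C\kappa_L$.

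By \eqref{e:ratio}, it remains to check that $h^*\le C\kappa_L$, which is trivial for $d\ge3$. Let $d=2$. With probability at least $c$, a walk from $V(2r)$ reaches norm $r/2$ before norm $4r$, and then traces the circuit in (W4), which must meet $\alpha$. From norm $4r$, it leaves $V(L)$ before returning to $V(2r)$ with probability at most $C\kappa_L$. Thus $h^*\le(1-c)(C\kappa_L+h^*)$, as required.
\end{proof}

\subsection{Choice of the scale}

The exponent $\lambda$ does not depend on $\delta$, so we may choose $r$ first and $\delta$ afterwards.

\begin{prop}
\label{prop:finite}
For $2\le d\le4$ and $z\ne o$, we have $\liminf_{L\to\infty}\nu_L(z\in\av)\ge c\,n^{2-d}\,\Es(n)$.
\end{prop}

\begin{proof}
Suppose first that $n$ is large. Among the powers of $2$ in $[1,n/4]$, let $r$ maximize $r^\lambda\Es(2r)$. By \eqref{e:Es-bounds} this function is unbounded, so $r\to\infty$ as $n\to\infty$. Comparing $r$ with $r/4$, and with the largest admissible power of $2$, we get
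\begin{equation}
\label{e:scale}
\Es(r/2)\le4^\lambda\,\Es(2r),\qquad(r/n)^\lambda\,\Es(2r)\ge8^{-\lambda}\,\Es(n).
\end{equation}

The event $\alpha\cap\beta=\{o\}$ has probability at least $\Es(2r)$. If it occurs and $\beta$ meets $V_y(4m)$, then the event defining $\Es(r/2)$ occurs, and $S$ hits $V_y(4m)$ between times $\sigma_{r/2}$ and $\sigma_{2r}$. Condition on $\gamma$ and $S[0,\sigma_{r/2}]$, and apply (W2). By lattice symmetry, requiring $y_1=r$ costs at most a factor $2d$. Hence
\[ 2d\;\prob\big((\alpha,\beta)\text{ is good}\big)\ \ge\ \Es(2r)-\frac{C}{\log(1/\delta)}\,\Es(r/2)\ \ge\ \frac12\,\Es(2r), \]
where we used \eqref{e:scale} and fixed $\delta=\delta(d)$ small enough.

Given $\pi$, the strong Markov property at $\sigma_{r+m}$ expresses $G_{V(L)\setminus\pi}(o,z)$ as the average over $\beta$ of $\mathbf 1_{\beta\cap\pi=\es}\,G_{V(L)\setminus\pi}(w,z)$. We keep only good pairs, and recall that $\gamma^L[0,\sigma_r]$ converges in law to $\alpha$. Lemmas \ref{lem:compare} and \ref{lem:steer}, followed by \eqref{e:scale}, yield
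\[ \liminf_{L\to\infty}\nu_L(z\in\av)\ \ge\ c\,(r/n)^\lambda\,n^{2-d}\,\Es(2r)\ \ge\ c\,n^{2-d}\,\Es(n). \]

For the finitely many remaining $z$, any positive bound suffices. A vertex that receives $2dk$ grains topples at least $k$ times, so adding $(2d)^{dn+1}$ grains at $o$ forces $z$ to topple. A union bound gives $\nu_L(z\in\av)\ge(2d)^{-dn-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The only fact that we need about infinite avalanches is the following.

\begin{prop}
\label{prop:infinite}
For $d\ge2$ and $z\ne o$, we have $\nu(|\av|=\infty,\ z\notin\av)=0$.
\end{prop}

For $d\ge3$, J\'arai and Redig \cite[Theorem 3.11]{JR08} proved that $\av$ is $\nu$-a.s.\ finite. The case $d=2$ is proved in Section \ref{sec:2d}.

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
The event $\{z\notin\av,\ \av\subset V(M)\}$ is determined by the heights in $V(M+1)$, in the same way on $\Z^d$ and in every wired box with $L>M$. By Proposition \ref{prop:infinite},
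\[ \nu(z\notin\av)=\lim_{M\to\infty}\lim_{L\to\infty}\nu_L\big(z\notin\av,\ \av\subset V(M)\big)\le\liminf_{L\to\infty}\nu_L(z\notin\av). \]
Proposition \ref{prop:finite} now gives Theorem \ref{thm:general}. Inserting \eqref{e:Es-bounds} gives Theorem \ref{thm:main}.
\end{proof}

\section{Infinite avalanches in 2D}
\label{sec:2d}

Let $d=2$. We use the \textbf{waves} of Ivashkevich, Ktitarev and Priezzhev \cite{IKP94}. When $o$ is unstable, a wave consists of toppling $o$ once and then performing all possible topplings at other vertices. No vertex topples twice in a wave, since the first to do so would have received at most four grains. If a wave is finite and leaves $o$ unstable, another wave follows.

Counting waves by wiring $o$ to the sink, as in \cite{IKP94,JR08,BHJ}, costs a factor equal to the resistance between $o$ and $s$. In the wired box this is of order $\log L$, which is what makes $d=2$ difficult. We observe that, for an event determined inside $V(M+1)$, Lemma \ref{lem:burning}(ii) brings the sink next to $V(M+1)$. The cost is then of order $\log M$, uniformly in $L$.

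The next lemma outweighs this cost. It is in the spirit of the annulus crossing estimates of \cite{ABNW,B99}.

\begin{lem}
\label{lem:circuit}
Fix $z\ne o$ and let $M$ be large. Let $H$ be a finite connected graph with sink $s$ that contains the grid $V(M+1)$ and has no other edges at $V(M)$. Let $H'$ be $H$ with $o$ and $s$ identified. Given a spanning tree of $H'$, let $\cC$ be the set of vertices joined to $o$ by tree edges within $V(M)$. Then
\[ \mu_{H'}\big(\cC\text{ contains a vertex of norm }M,\ z\notin\cC\big)\le CM^{-c}. \]
\end{lem}

\begin{proof}
Run the Aldous--Broder algorithm from a vertex of norm $\lfloor\sqrt M\rfloor$. Divide the walk into stages, where a stage starting at $x$ ends when the norm leaves $(\|x\|/2,2\|x\|)$. During the first $\lfloor\frac15\log M\rfloor$ stages, the norm stays between $M^{1/4}$ and $M^{3/4}$, and we may assume $M^{1/4}>\|z\|$. By (W4), with probability at least $1-CM^{-c}$ one of these stages traces a circuit around $o$. The first-entrance edges found up to then connect all vertices of this circuit within $V(M)$.

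Suppose that this happens and that $\cC$ reaches norm $M$. Then $\cC$ meets the circuit, and so contains all its vertices. The tree path from $z$ to the sink either stays in $V(M)$ and ends at $o$, or meets the circuit before it leaves $V(M)$. In both cases $z\in\cC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite} for $d=2$]
Let $E_{k,M}$ be the event that the following hold:
\begin{itemize}
\item the first $k-1$ waves lie in $V(M)$, and there is a $k$-th wave;
\item if topplings outside $V(M)$ are suppressed, the set $W$ toppled by the $k$-th wave contains a vertex of norm $M$, but does not contain $z$.
\end{itemize}
This event depends only on the heights in $V(M+1)$.

If there are infinitely many finite waves, then $o$ topples infinitely often, and hence so does every vertex. On the event $\{|\av|=\infty,\ z\notin\av\}$ there is therefore a first infinite wave, say the $k$-th, and $E_{k,M}$ holds for all large $M$. By Fatou's lemma and weak convergence, it suffices to show that, for fixed $k$ and large $M$,
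\begin{equation}
\label{e:uniform}
\nu_L(E_{k,M})\le CM^{-c}\log M\qquad\text{for all }L>M+1.
\end{equation}

Apply Lemma \ref{lem:burning}(ii) to the wired box, with $K=V(M+1)$. It expresses $\nu_L(E_{k,M})$ as an average of probabilities $\nu_H(E_{k,M})$. Each graph $H$ that occurs is as in Lemma \ref{lem:circuit}. Moreover, all vertices of $V(M+1)$ have degree $4$ in $H$, and at least one of them is adjacent to $s$. The resistance between any two vertices of the grid $V(M+1)$ is at most $C\log M$. So Kirchhoff's formula and Rayleigh monotonicity give
\begin{equation}
\label{e:resistance}
\tau(H')/\tau(H)\le C\log M.
\end{equation}

If $\eta\in\cR_H$, its restriction $\bar\eta$ to the vertices other than $o$ has no forbidden set, so $\bar\eta\in\cR_{H'}$. A wave acts on this restriction by the operator $\Phi=\prod_{x\sim o}a_x$ of $H'$, where the product is over the four lattice neighbours of $o$. This operator permutes $\cR_{H'}$. On $E_{k,M}$ we have $\eta(o)=3$, so
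\[ \eta\longmapsto\xi=\Phi^{k-1}\bar\eta \]
is an injection from $E_{k,M}\cap\cR_H$ into $\cR_{H'}$.

The first $k-1$ waves are the same in $H$ as in $\Z^2$, so $\xi$ gives the heights just before the $k$-th wave. In that wave, a vertex $x\in V(M)\setminus\{o\}$ can topple once $\xi(x)$ is at least its number of untoppled neighbours. This is the burning rule in $H'$. Hence $W=V(M)\setminus D_{K'}(\xi)$, where $K'$ is the set of non-sink vertices of $H'$ outside $V(M)$.

By Lemma \ref{lem:burning}(i), for uniform $\xi\in\cR_{H'}$ the set $V(M)\setminus D_{K'}(\xi)$ has the law of $V(M)\setminus\past(K')=\cC$. Therefore
\[ \nu_H(E_{k,M})\le\frac{\tau(H')}{\tau(H)}\;\mu_{H'}\big(\cC\text{ contains a vertex of norm }M,\ z\notin\cC\big). \]
Now \eqref{e:uniform} follows from \eqref{e:resistance} and Lemma \ref{lem:circuit}.
\end{proof}

\end{document}
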